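# Degrees of Freedom of the Cell-Free MIMO Downlink With User-Specific Channel Aging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a downlink in which the channel of user equipment (UE) $k$ can be predicted up to an error of variance $P^{-\alpha_k}$ and becomes known afterwards. The degrees-of-freedom (DoF) region of this broadcast channel was known for two UEs, and its sum DoF was known for $K$ UEs with equal exponents. We give a transmission scheme and an outer bound for every $K$ and all exponents. With equal exponents they coincide, which determines the whole region. With arbitrary exponents they agree up to a factor $1-o(1)$ for all but $o(K/\ln K)$ UEs. This determines the sum DoF asymptotically: outdated channel knowledge is worth as much as perfect prediction for the $K/\ln K$ slowest UEs. We also find the limiting tradeoff between a class of static UEs and a class of fast UEs. The outer bound holds for all codes, linear or not.

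## I. Introduction

In a cell-free network, distributed access points (APs) serve many UEs as a single multi-antenna transmitter [1]. This requires channel state information (CSI), which ages when the UEs move. Zheng, Zhang, Björnson and Ai [2] analyzed the effect by writing each channel as an earlier state plus an independent innovation, with weights set by the speed of that UE. They treated the innovation as noise and derived achievable rates for maximum-ratio processing. We use their decomposition for a question they did not consider: what can the best code achieve when the innovation is learned afterwards? This is the open problem of the $K$-user multiple-input single-output broadcast channel with delayed and imperfect current CSI.

Each kind of CSI is understood in isolation. With predictions alone and $\alpha_1\ge\dots\ge\alpha_K$, the sum DoF is $1+\sum_{k\ge2}\alpha_k$ [3], [4]. With outdated CSI alone, Maddah-Ali and Tse [5] showed that it is $K/H_K$, where $H_K=1+\frac12+\dots+\frac1K$.

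When both are available, the two-user region was found in [6], [7] for equal exponents and in [8] for unequal ones. For general $K$, Chen, Yang and Elia [9] proved an outer bound which gives

$$D_\Sigma\le \frac{K}{H_K}+\Big(1-\frac1{H_K}\Big)\sum_k\alpha_k \tag{1}$$

for the sum DoF $D_\Sigma$. The Q-MAT scheme of de Kerret, Gesbert, Zhang and Elia [10] attains (1) when all exponents are equal. For unequal exponents, (1) can be almost twice the rate of the known schemes.

The case $\alpha_k\in\{0,1\}$ is known as hybrid CSI [11]. Lashgari, Tandon and Avestimehr [12] studied it for linear schemes. They found the three-user region and the sum DoF with one delayed-CSI UE. They also found the sum DoF within $1/2$ when at least half of the UEs have perfect CSI.

To our knowledge, neither the $K$-user region with equal exponents nor the leading term of the sum DoF with unequal exponents has been determined. Our contributions are the following.

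- We give an explicit achievable region for all exponents and a new outer bound. They coincide for every $K$ when the exponents are equal.
- For arbitrary exponents, we show that the achievable region is asymptotically optimal outside a negligible set of UEs. This gives $D_\Sigma$ within a factor $1+O(\ln\ln K/\ln K)$.
- For $p$ static and $q$ fast UEs, we determine the limiting tradeoff between the two classes at every relative growth rate of $p$ and $q$.

The exact region for a fixed $K$ and arbitrary unequal exponents is not determined here.

Section II gives the model. Sections III and IV present the inner and outer bounds, and Section V compares them in large networks. Section VI evaluates some examples and Section VII concludes. The longer proofs are in the appendices.

**Notation:** Vectors and matrices are bold, and $(\cdot)^{\mathrm H}$ is the conjugate transpose. We write $(x)^+=\max\{x,0\}$. Logarithms are natural unless a base is shown.

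## II. System Model

The APs have $M\ge K$ antennas in total and serve $K$ single-antenna UEs coherently. At time instant $n$, UE $k$ receives

$$y_k[n]=\mathbf h_k^{\mathrm H}[n]\mathbf x[n]+w_k[n],$$

where the noise samples are independent $\mathcal{CN}(0,1)$. The average of $\mathbb E\|\mathbf x[n]\|^2$ over a codeword is at most $P$.

### A. Channel Aging

Following [2], we write

$$\mathbf h_k[n]=\rho_k\bar{\mathbf h}_k[n]+\bar\rho_k\mathbf g_k[n],\qquad \bar\rho_k^2=1-\rho_k^2=P^{-\alpha_k}, \tag{2}$$

with $\alpha_k\in[0,1]$. The *anchor* $\bar{\mathbf h}_k[n]$ is the earlier state and $\mathbf g_k[n]$ is the *innovation*. All these vectors are independent $\mathcal{CN}(\mathbf 0,\mathbf I_M)$. We call a UE *static* if $\alpha_k=1$ and *fast* if $\alpha_k=0$.

**Remark 1.** In [2], $\rho_k=J_0(2\pi f_{D,k}\tau)$ for Doppler shift $f_{D,k}$ and CSI age $\tau$. Slower UEs therefore have larger exponents. Independence over $n$ arises when one code spans the same position of successive resource blocks, as in [2].

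### B. Codes and Degrees of Freedom

The messages $W=(W_1,\dots,W_K)$ are independent and uniform. The signal $\mathbf x[n]$ may be any function of $W$, the anchors up to time $n$ and the channels up to time $n-1$. The UEs know all anchors and channels when they decode.

The DoF region $\mathcal D$ is the closure of the set of tuples $\mathbf d$ for which rates $R_k=d_k\log P+o(\log P)$ are achievable. The sum DoF is $D_\Sigma=\max_{\mathcal D}\sum_k d_k$.

The *excess* of UE $k$ is $e_k=(d_k-\alpha_k)^+$, the part of its DoF beyond what zero-forcing supplies. The sorted excesses are $e_{(1)}\ge\dots\ge e_{(K)}$.

## III. Downlink Data Transmission

**Theorem 1.** For all $K$ and all exponents, $\mathcal D$ contains

$$\mathcal D_{\rm in}=\Big\{\mathbf d\in[0,1]^K:\ \max_k\min\{d_k,\alpha_k\}+\sum_{i=1}^K\frac{e_{(i)}}{i}\le1\Big\}. \tag{3}$$

*Proof:* See Appendix A.

The scheme divides the power range at a level $P^\lambda$. Private symbols are sent below this level on beams computed from the anchors. The multiphase exchange of [5] runs above it.

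The upper layer buries the private symbols at every UE that only overhears it. Once the innovation is known, the transmitter computes this interference and sends the affected UE a short description of it. The UEs that decode the upper layer can compute the same descriptions, so the descriptions do them no harm.

**Remark 2.** Quantizing past interference is due to [6], [7], and returning it to the overhearing UE is the idea behind Q-MAT [10]. The descriptions use binning in the sense of [13]. We add a separate power and resolution on each beam. This allows unequal exponents, and it lets UEs outside the exchange keep their private rates.

## IV. Outer Bound

**Theorem 2.** Let $k_1,\dots,k_a,l_1,\dots,l_b$ be distinct UEs, with $a\ge1$ and $b\ge0$, and put $r=a/(a+1)$. Every $\mathbf d\in\mathcal D$ satisfies

$$\sum_{i=1}^a\frac{d_{k_i}-\alpha_{k_i}}{i}+(1-r)\sum_{j=1}^b r^{j-1}d_{l_j}+\frac{r^b}{a}\sum_{i=1}^a\alpha_{k_i}\le1. \tag{4}$$

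*Proof:* See Appendix B.

The case $b=0$ is the bound of [9]. The case $a=1$, $\alpha_{k_1}=0$ was proved for linear schemes in [12]. The exponents of $l_1,\dots,l_b$ do not appear in (4). Hence, many well-predicted UEs can be placed in the second list at no cost.

**Corollary 1.** If all exponents equal $\alpha$, then for every $K$

$$\mathcal D=\mathcal D_{\rm in}=\Big\{\mathbf d\ge\mathbf 0:\ \sum_{i=1}^K\frac{e_{(i)}}i\le1-\alpha\Big\}.$$

*Proof:* If no excess is positive, $\mathbf d$ lies in all three sets. Otherwise the first term in (3) equals $\alpha$. Theorem 2 with $b=0$, applied to the UEs of positive excess in decreasing order, gives the inequality. Theorem 1 gives achievability. ∎

## V. Large Networks

### A. Arbitrary Exponents

**Theorem 3.** Let $1\le a\le K$, $b\ge1$ and

$$\theta=\min\Big\{\frac{H_a}{H_K},\ 1-\Big(\frac a{a+1}\Big)^b\Big\}.$$

For every $\mathbf d\in\mathcal D$ there is a set $\mathcal E$ of at most $a+b$ UEs such that the tuple equal to $0$ on $\mathcal E$ and to $\theta d_k$ elsewhere lies in $\mathcal D_{\rm in}$. In particular, uniformly over all exponents, one can take

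$$\theta=1-O\Big(\frac{\ln\ln K}{\ln K}\Big),\qquad|\mathcal E|=O\Big(\frac{K\ln\ln K}{\ln^2K}\Big).$$

**Corollary 2.** Let $\nu(x)$ be the number of UEs with $\alpha_k>x$, and define

$$\Phi=\int_0^1\max\Big\{\nu(x),\frac K{H_K}\Big\}\,dx .$$

Uniformly over all exponents,

$$\Phi\le D_\Sigma\le\Big(1+O\Big(\frac{\ln\ln K}{\ln K}\Big)\Big)\Phi. \tag{5}$$

*Proof of both statements:* See Appendix C.

**Remark 3.** If $\alpha_1\ge\dots\ge\alpha_K$, then $\Phi$ is within one of

$$\frac K{H_K}+\sum_{k>K/H_K}\alpha_k .$$

Up to a further constant, this is the sum DoF without outdated CSI after the largest $K/H_K$ exponents have been raised to one. The gains from prediction and from outdated CSI therefore do not add in general, although (1) would allow it.

### B. Static and Fast UEs

**Corollary 3.** Suppose that $p\ge1$ UEs are static, and let $\mathcal Q$ be the set of the other $q\ge1$ UEs. For $1\le a\le q$,

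$$D_\Sigma\le\sum_{k\in\mathcal Q}\alpha_k+\max\Big\{\frac q{H_a},\ p+\frac q{H_a}\Big(\frac a{a+1}\Big)^p\Big\}. \tag{6}$$

*Proof:* See Appendix C.

With a single fast UE, (6) equals $p+2^{-p}$. Thus the optimal linear value in [12] is optimal over all codes.

The bound also gives a threshold. Fix $\epsilon>0$, let $p\ge(1+\epsilon)K/\ln K$, and take $a=\min\{q,\lceil K^{1/(1+\epsilon)}\rceil\}$. Then $q/H_a\le p$ for large $K$, and

$$0\le D_\Sigma-\sum_k\alpha_k\le Ke^{-p/(a+1)}.$$

The gain from outdated CSI then decays faster than every power of $K$.

A small class of static UEs may lie entirely inside the set $\mathcal E$ of Theorem 3. The next result covers that regime.

**Theorem 4.** Let $p$ static UEs each receive $d_{\rm s}$ DoF and $q$ fast UEs each receive $d_{\rm f}$ DoF, with $K=p+q$. Let $p,q\to\infty$ with $\min\{1,\ln p/\ln q\}\to\kappa$. The set of achievable pairs $(d_{\rm s},d_{\rm f}\ln q)$ converges to

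$$\{(s,t):\ s\ge0,\ 0\le t\le1,\ s+\kappa t\le1\}.$$

*Proof:* See Appendix D.

For example, $\sqrt q$ static UEs can each receive half a DoF at asymptotically no cost to the fast UEs.

## VI. Numerical Results

Table I evaluates the formulas for $K=1000$, where $K/H_K\approx133.6$. There are $p$ UEs with exponent $\alpha$, and the others are fast. The last two rows use (6) with $a=88$ and $a=6$, respectively.

**Table I. Bounds on the sum DoF for $K=1000$.**

| $p$ | $\alpha$ | Better of [4] and [5] | Theorem 1 | From Theorem 2 | Bound (1) |
|---|---|---|---|---|---|
| 400 | 1/3 | 134 | 222.3 | 249.2 | 249.2 |
| 134 | 1 | 134 | 134 | 171.7 | 249.7 |
| 300 | 1 | 300 | 300 | $300+10^{-17}$ | 393.6 |

The first row shows the gain of the scheme, and the other two show the gain of the outer bound. The second row lies at the threshold $p\approx K/H_K$ and illustrates that the convergence in (5) is slow.

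## VII. Conclusions

We studied the downlink when each UE's channel ages at its own rate and the innovations are reported afterwards. We determined the DoF region for equal exponents and the leading term of the sum DoF for arbitrary exponents. We also found the limiting tradeoff between static and fast UEs. The exact region for fixed $K$ with unequal exponents, and the case $M<K$, are left for future work.

## Appendix A: Proof of Theorem 1

Fix $\lambda\in[0,1)$ and a set $\mathcal U$ of $u\ge1$ UEs. Put

$$\gamma_k=\min\{\alpha_k,\lambda\},\qquad\delta_k=\min\{\gamma_k,1-\lambda\}.$$

We first achieve

$$d_k=\gamma_k+\frac{1-\lambda}{H_u}\mathbf 1\{k\in\mathcal U\}. \tag{7}$$

*1) Conventions:* We use frames whose length does not depend on $P$. Fix the anchors, innovations and noise samples of one frame, and let $P\to\infty$. Constants in $O(\cdot)$ may depend on this realization, but not on $P$ or the data. We show that, for almost every realization, all decoding steps succeed for all data once $P$ is large.

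Let $Q=\sqrt P/(5K)$ and $\Lambda=\ln P$. For $0\le\mu'\le\mu\le1$, define

$$\mathcal X(\mu,\mu')=\{\Lambda Q^{\mu'}(v+\mathrm iv'):\ v,v'\in\mathbb Z,\ |v|,|v'|\le Q^{\mu-\mu'}/\Lambda\}.$$

A symbol from this set has magnitude at most $\sqrt2Q^\mu$. For large $P$, it can be recovered from any observation with error $O(Q^{\mu'})$.

A string has *nominal length* $\ell$ if it has $\ell\log_2P+O(\log\log P)$ bits. Thus $\mathcal X(\mu,\mu')$ carries nominal length $\mu-\mu'$. If a string is longer than a symbol of the same nominal length can carry, the surplus bits go to the *tail* of the frame.

The tail is broadcast from one antenna using $\mathcal X(1,0)$, and every UE decodes it first. For large $P$, all surplus bits of a frame fit in one tail instant.

*2) Beams:* At each instant, let $\mathbf v_k$ be the normalized projection of $\bar{\mathbf h}_k$ onto the orthogonal complement of the other anchors. Put $f_{ik}=\mathbf h_i^{\mathrm H}\mathbf v_k$. By (2),

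$$f_{ik}=P^{-\alpha_i/2}\,\mathbf g_i^{\mathrm H}\mathbf v_k=O(Q^{-\gamma_i}),\qquad i\ne k. \tag{8}$$

Almost surely, the beams are linearly independent and each $f_{kk}$ has a nonzero limit. Given the anchors, the $K^2$ numbers $\mathbf g_i^{\mathrm H}\mathbf v_k$ have a joint density.

*3) Transmitted signal:* Every instant before the tail has a type $\mathcal J\subseteq\mathcal U$, of size $j\ge1$. The transmitter sends

$$\mathbf x=\sum_{k=1}^K\mathbf v_k(s_k+t_k+c_k),$$

with three kinds of symbols.

- The *private symbol* $s_k\in\mathcal X(\lambda,\lambda-\gamma_k)$ carries new data for UE $k$.
- There are $u-j+1$ *tokens*, each of nominal length $1-\lambda$. One token $t_0\in\mathcal X(1,\lambda)$ is sent as $t_k=t_0$ for all $k\in\mathcal J$. The others are $t_k\in\mathcal X(1-\gamma_k,\lambda-\gamma_k)$ for $k\in\mathcal U\setminus\mathcal J$. For $k\notin\mathcal U$, set $t_k=0$.
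- The *correction* is $c_k\in\mathcal X(1,1-\delta_k)$ for $k\notin\mathcal J$, and $c_k=0$ for $k\in\mathcal J$.

Since $\|\mathbf x\|\le3\sqrt2KQ<\sqrt P$, the power constraint holds. By (8), a UE $k\notin\mathcal J$ receives

$$y_k=f_{kk}(c_k+s_k)+\xi_k+O(Q^{\lambda-\gamma_k}), \tag{9}$$

where

$$\xi_k=f_{kk}t_k+\sum_{i\ne k}f_{ki}(t_i+c_i)=O(Q^{1-\gamma_k}).$$

Let $z_k$ be a Gaussian integer nearest to $\xi_k/Q^{\lambda-\gamma_k}$, with a fixed rule for ties. Then $z_k=O(Q^{1-\lambda})$. It does not depend on the private symbols, and the transmitter can compute it at the next instant.

The *long description* of $z_k$ consists of its real and imaginary parts modulo $\lceil\Lambda Q^{1-\lambda}\rceil$. It has nominal length $1-\lambda$ and determines $z_k$ for large $P$. The *short description* uses the modulus $\lceil\Lambda Q^{\delta_k}\rceil$ and has nominal length $\delta_k$.

*4) Frame structure:* The frame has phases $j=1,\dots,u$. In phase $j$, each type $\mathcal J$ of size $j$ is used for a *run* of

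$$L_j=\frac{D}{j\binom uj}$$

consecutive instants. The integer $D$ is chosen so that all $L_j$ are integers.

At the first instant of a run, the corrections are zero. At each later instant, $c_k$ carries the short description of the preceding $z_k$. The short descriptions from the last instant of a run go to the tail. Hence the tail needs at most $K2^u+1$ instants, whatever $D$ is.

The run of type $\{k\}$ has $uL_1=D$ tokens, which carry new data for UE $k$.

Now let $\mathcal J'\subseteq\mathcal U$ have size $j+1$. For $k\in\mathcal J'$, let $\sigma_k$ be the concatenated long descriptions of $z_k$ from the run of type $\mathcal J'\setminus\{k\}$. Fix $k_0\in\mathcal J'$. The run of type $\mathcal J'$ carries the $j$ strings $\sigma_k\oplus\sigma_{k_0}$, $k\ne k_0$. They fit because $jL_j=(u-j)L_{j+1}$.

The phases take $\sum_j\binom ujL_j=DH_u$ instants in total.

*5) Decoding at a UE $k\notin\mathcal J$:* Since $1-\delta_k=\max\{1-\gamma_k,\lambda\}$, equation (9) gives

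$$y_k=f_{kk}c_k+O(Q^{1-\delta_k}).$$

The UE therefore decodes all its corrections and obtains all its short descriptions. Next,

$$\frac{y_k-f_{kk}c_k}{Q^{\lambda-\gamma_k}}=z_k+O(Q^{\gamma_k}),\qquad z_k=O(Q^{1-\lambda}).$$

One of these two relations locates $z_k$ within $O(Q^{\delta_k})$. The short description then determines it exactly. After subtracting $Q^{\lambda-\gamma_k}z_k$ in (9), the UE decodes $s_k$.

*6) Decoding at a UE $k\in\mathcal J$:* We use downward induction on $j$. For each $i\in\mathcal U\setminus\mathcal J$, the UE has decoded the tokens of type $\mathcal J\cup\{i\}$. By step 5, it also knows its own string $\sigma_k$ for that set. It thus obtains $\sigma_i$, which gives $z_i$ at every instant of the run of type $\mathcal J$. For $j=u$ there is no such $i$.

The UE now proceeds forward through the run. Suppose that it knows the current corrections, as it does at the first instant. Write

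$$t_0=Q^\lambda\tau_0,\qquad t_l=Q^{\lambda-\gamma_l}\tau_l\quad(l\in\mathcal U\setminus\mathcal J),$$

so that $\boldsymbol\tau$ has entries in $\Lambda\mathbb Z[\mathrm i]$. The UE removes the known corrections from $y_k/Q^\lambda$ and from each $z_i$. This gives $\mathbf B\boldsymbol\tau+O(1)$, where $\mathbf B$ is the square matrix with entries

$$B_{00}=\sum_{l\in\mathcal J}f_{kl},\qquad B_{0l}=Q^{-\gamma_l}f_{kl},$$

$$B_{i0}=Q^{\gamma_i}\sum_{l\in\mathcal J}f_{il},\qquad B_{il}=Q^{\gamma_i-\gamma_l}f_{il}.$$

By (8), every entry converges as $P\to\infty$. Given the anchors, the limiting determinant is a polynomial in the numbers $\mathbf g_i^{\mathrm H}\mathbf v_l$. Setting those with $i\ne l$ to zero reduces it to the limit of

$$f_{kk}\prod_{i\in\mathcal U\setminus\mathcal J}f_{ii}.$$

The polynomial is therefore not identically zero, and its value is nonzero almost surely. Hence $\mathbf B^{-1}=O(1)$, and the UE recovers all tokens.

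It can now compute $z_i$ for every $i\notin\mathcal J$, and with them the next corrections. Removing the tokens and corrections from $y_k$ leaves $f_{kk}s_k+O(Q^{\lambda-\gamma_k})$, so it also decodes $s_k$. This completes the induction.

*7) Rates:* By dominated convergence, the frame error probability tends to zero as $P\to\infty$. Frames are independent. With independent uniform data, Fano's inequality shows that each UE's mutual information per frame is $1-o(1)$ times its data length, up to one bit. Independent random codes across frames achieve these rates.

UE $k$ receives nominal length $\gamma_kDH_u$ from private symbols, and a further $(1-\lambda)D$ if $k\in\mathcal U$. Letting $D\to\infty$ gives (7).

Finally, let $\mathbf d\in\mathcal D_{\rm in}$ and put $\lambda=\max_k\min\{d_k,\alpha_k\}$. By closure, we may assume $\lambda<1$. Set $e_{(K+1)}=0$. For each $u$, use (7) with the $u$ UEs of largest excess for a time fraction

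$$\frac{H_u\,(e_{(u)}-e_{(u+1)})}{1-\lambda}.$$

These fractions sum to at most one by (3). Use any $\mathcal U$ for the remaining time. UE $k$ obtains at least $\gamma_k+e_k\ge d_k$. ∎

## Appendix B: Proof of Theorem 2

Consider a code of length $N$, and let $\mathcal H$ contain all anchors and innovations. For sets $\mathcal A$ and $\mathcal S$ of UEs, define

$$F(\mathcal A|\mathcal S)=I(W;y_{\mathcal A}^N\mid W_{\mathcal S},\mathcal H).$$

Let $\bar\alpha_{\mathcal A}$ be the mean exponent in $\mathcal A$. We first prove that, for $|\mathcal A|=a\ge1$, $l\notin\mathcal A$ and $\epsilon>0$,

$$\frac{F(\mathcal A\cup l|\mathcal S)}{a+1}\le\frac{F(\mathcal A|\mathcal S)}a+\frac N{a+1}\big(\bar\alpha_{\mathcal A}\log P+\epsilon\log(1+4P)+C\big), \tag{10}$$

where $C$ depends only on $\epsilon$ and $M$. An inequality of this kind underlies [6] and [9], where it comes from an extremal entropy inequality. We give a direct proof. Its comparison of two inputs that explain the same output is related to the aligned images of [3].

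*1) Reduce to one instant:* Fix $n$, and let $\mathbf G$ contain the innovations at time $n$. Let $\Omega$ contain $W_{\mathcal S}$, the past outputs $y_{\mathcal A\cup l}^{n-1}$, the anchors up to time $n$ and the earlier innovations. Then $\mathbf x[n]$ is a function of $(W,\Omega)$, and $\mathbf G$ is independent of $(W,\Omega)$. Define

$$I_n=I(W;y_{\mathcal A}[n]\mid\Omega,\mathbf G),\qquad J_n=I(W;y_l[n]\mid y_{\mathcal A}[n],\Omega,\mathbf G).$$

Later channel variables are independent of everything up to time $n$. The chain rule, and the fact that conditioning reduces entropy, give

$$F(\mathcal A\cup l|\mathcal S)=\sum_n(I_n+J_n),\qquad F(\mathcal A|\mathcal S)\ge\sum_nI_n. \tag{11}$$

We now omit the time index from the signals. Draw $W'$ from the conditional law of $W$ given $(y_{\mathcal A},\Omega,\mathbf G)$, using independent randomness. Let $\mathbf x'$ be the signal produced by $(W',\Omega)$, and put

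$$\boldsymbol\Delta=\mathbf x-\mathbf x',\qquad E_n=\mathbb E\log(1+\|\boldsymbol\Delta\|^2).$$

Replacing $W$ by $W'$ leaves the joint law with $(y_{\mathcal A},\Omega,\mathbf G)$ unchanged. This has three consequences.

- $W'$ is independent of $\mathbf G$ given $\Omega$.
- For $k\in\mathcal A$, the variable $\mathbf h_k^{\mathrm H}\boldsymbol\Delta$ is a difference of two $\mathcal{CN}(0,1)$ variables. Its second moment is at most $4$.
- $\mathbb E\|\boldsymbol\Delta\|^2\le4\mathbb E\|\mathbf x\|^2$, so $\sum_nE_n\le N\log(1+4P)$ by Jensen's inequality.

*2) Bound $I_n$ from below:* Data processing and the independence relations above give

$$\begin{aligned}
I_n&=I(W';y_{\mathcal A}\mid\Omega,\mathbf G)\ \ge\ I(W';W\mid\Omega,\mathbf G)\\
&=I(W';W,\mathbf G\mid\Omega)\ \ge\ I(W,W';\mathbf G\mid\Omega)\\
&\ge\sum_{k\in\mathcal A}I(W,W';\mathbf g_k\mid\Omega).
\end{aligned}$$

For fixed $\boldsymbol\Delta$ and a fixed anchor, an independent innovation makes $\mathbf h_k^{\mathrm H}\boldsymbol\Delta$ Gaussian with variance $\bar\rho_k^2\|\boldsymbol\Delta\|^2$. Whatever its mean, the expectation of $\exp(-|\mathbf h_k^{\mathrm H}\boldsymbol\Delta|^2)$ is then at most $(1+\bar\rho_k^2\|\boldsymbol\Delta\|^2)^{-1}$.

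Apply the Donsker–Varadhan inequality $D(\mu\|\mu')\ge\mathbb E_\mu\psi-\log\mathbb E_{\mu'}e^\psi$ with $\psi=-|\mathbf h_k^{\mathrm H}\boldsymbol\Delta|^2$. This yields

$$I(W,W';\mathbf g_k\mid\Omega)\ge\mathbb E\log(1+\bar\rho_k^2\|\boldsymbol\Delta\|^2)-4\ge E_n-\alpha_k\log P-4.$$

Therefore

$$I_n/a\ge E_n-\bar\alpha_{\mathcal A}\log P-4. \tag{12}$$

*3) Bound $J_n$ from above:* Given $(y_{\mathcal A},\Omega,\mathbf G)$, the variable $W'$ is independent of $y_l$. Adding it to the conditioning does not change the differential entropy of $y_l$. Hence

$$J_n\le h(\zeta)-\log(\pi e),\qquad\zeta=y_l-\mathbf h_l^{\mathrm H}\mathbf x'=\mathbf h_l^{\mathrm H}\boldsymbol\Delta+w_l.$$

Comparison with the density $(\epsilon/\pi)(1+|\zeta|^2)^{-1-\epsilon}$ gives

$$h(\zeta)\le(1+\epsilon)\mathbb E\log(1+|\zeta|^2)+\log(\pi/\epsilon).$$

Since $1+|\zeta|^2\le2(1+\|\mathbf h_l\|^2)(1+\|\boldsymbol\Delta\|^2)(1+|w_l|^2)$, we obtain

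$$J_n\le(1+\epsilon)E_n+C', \tag{13}$$

with $C'$ depending only on $\epsilon$ and $M$. Finally,

$$\frac{I_n+J_n}{a+1}-\frac{I_n}a=\frac{J_n-I_n/a}{a+1}.$$

Summing over $n$ and using (11)–(13) proves (10).

*4) Chain the inequalities:* Define

$$\varphi(\mathcal A|\mathcal S)=\frac{F(\mathcal A|\mathcal S)}{|\mathcal A|N\log P}+\bar\alpha_{\mathcal A}.$$

Below we omit terms that vanish when $N\to\infty$, then $P\to\infty$, then $\epsilon\to0$. For $l\notin\mathcal S$, Fano's inequality gives

$$F(\mathcal A\cup l|\mathcal S)\ge Nd_l\log P+F(\mathcal A\cup l|\mathcal S\cup l). \tag{14}$$

Combining (10) and (14), we get

$$\varphi(\mathcal A|\mathcal S)\ge\frac{d_l-\alpha_l}{a+1}+\varphi(\mathcal A\cup l|\mathcal S\cup l). \tag{15}$$

Alternatively, we may discard $y_l^N$ from the last term of (14). This gives

$$\varphi(\mathcal A|\mathcal S)\ge\frac{d_l}{a+1}+\frac a{a+1}\varphi(\mathcal A|\mathcal S\cup l). \tag{16}$$

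The power constraint implies $F(\{k_1\}|\emptyset)\le N(\log P+O(1))$. By (14),

$$1\ge d_{k_1}-\alpha_{k_1}+\varphi(\{k_1\}|\{k_1\}).$$

Apply (15) to $k_2,\dots,k_a$, and then (16) to $l_1,\dots,l_b$. The remaining term satisfies $\varphi(\mathcal A|\mathcal S)\ge\bar\alpha_{\mathcal A}$, which proves (4). ∎

## Appendix C: Proofs of Theorem 3 and Corollaries 2 and 3

*1) Two inequalities:* Fix $\mathbf d\in\mathcal D$ and $a$, and put $r=a/(a+1)$. Let $\mathcal A$ contain the $a$ UEs of largest excess, omitting those whose excess is zero. For any set $\mathcal B$ of $b$ other UEs, with mean DoF $\bar d_{\mathcal B}$,

$$\sum_{i=1}^a\frac{e_{(i)}}i+(1-r^b)\,\bar d_{\mathcal B}\le1. \tag{17}$$

If $\mathcal A$ is empty, this follows from $d_k\le1$. Otherwise apply (4), ordering $\mathcal A$ by decreasing excess and $\mathcal B$ by decreasing DoF. Chebyshev's sum inequality bounds the second sum from below. If $|\mathcal A|<a$, the value of $r$ in (4) is smaller, which only strengthens the bound.

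If at most $q$ excesses are nonzero and $a\le q\le K$, then also

$$\sum_ke_k\le\frac q{H_a}\sum_{i=1}^a\frac{e_{(i)}}i. \tag{18}$$

By linearity, it suffices to check this when $s\le q$ excesses equal one and the rest vanish. That case follows because $s/H_s$ is increasing.

*2) Theorem 3:* If at most $b$ UEs lie outside $\mathcal A$, let $\mathcal E$ contain all UEs. Otherwise let $\mathcal B$ contain the $b$ UEs of largest DoF outside $\mathcal A$, and put $\mathcal E=\mathcal A\cup\mathcal B$.

Outside $\mathcal E$, we have $\theta d_k\le\theta\bar d_{\mathcal B}$ and $(\theta d_k-\alpha_k)^+\le\theta e_{(a)}$. For the modified tuple, the left side of (3) is thus at most

$$\theta\bar d_{\mathcal B}+\theta e_{(a)}H_K\le(1-r^b)\bar d_{\mathcal B}+e_{(a)}H_a\le1,$$

by (17). For the asymptotic statement, take $a=\lceil K/\ln^2K\rceil$ and $b=\lceil2a\ln\ln K\rceil$. Then $r^b\le1/\ln K$ and $H_K-H_a=O(\ln\ln K)$.

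*3) Corollary 2:* Let $\mathbf d\in\mathcal D_{\rm in}$ and $\lambda=\max_k\min\{d_k,\alpha_k\}$. By (3) and (18),

$$\sum_kd_k\le\sum_k\min\{\alpha_k,\lambda\}+(1-\lambda)\frac K{H_K}=\int_0^\lambda\nu(x)\,dx+\int_\lambda^1\frac K{H_K}\,dx.$$

The right side is achievable for every $\lambda$, by (7) and closure. Since $\nu$ is nonincreasing, its maximum over $\lambda$ is $\Phi$. Theorem 3 now gives

$$\Phi\le D_\Sigma\le|\mathcal E|+\Phi/\theta.$$

Since $\Phi\ge K/H_K$, (5) follows.

*4) Corollary 3:* Static UEs have zero excess, so we may take them as $\mathcal B$. By (17) and (18),

$$\sum_kd_k\le\sum_{k\in\mathcal Q}\alpha_k+p\,\bar d_{\mathcal B}+\frac q{H_a}\big(1-(1-r^p)\bar d_{\mathcal B}\big).$$

The right side is affine in $\bar d_{\mathcal B}\in[0,1]$. Evaluating it at the two endpoints gives (6). ∎

## Appendix D: Proof of Theorem 4

*1) Outer bound:* Applying (4) to all fast UEs gives $d_{\rm f}H_q\le1$. Next, put $a=\min\{q,\lfloor p/\ln p\rfloor\}$. With $a$ fast UEs in the first list and all static UEs in the second, (4) gives

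$$d_{\rm f}H_a+(1-r^p)d_{\rm s}\le1.$$

Here $r^p\to0$ and $H_a/\ln q\to\kappa$, which yields the two limiting constraints.

*2) Achievability:* Theorem 1 gives the limiting points $(1,0)$ and $(0,1)$. By time sharing, it remains to achieve $(1-\kappa,1)$ when $\kappa<1$.

Use Appendix A with $\lambda=0$ and with $\mathcal U$ the set of fast UEs. All private symbols and corrections are then zero. Put

$$j_0=\Big\lfloor\frac q{p\ln q}\Big\rfloor.$$

In each phase $j\le j_0$, remove the tokens from $p$ of the beams indexed by $\mathcal U\setminus\mathcal J$. In their place, send a new data symbol $t_k\in\mathcal X(1,0)$ on the beam of each static UE $k$.

That UE receives $f_{kk}t_k+O(1)$, since $f_{ki}=O(Q^{-1})$ for $i\ne k$. It therefore decodes $t_k$.

A UE in $\mathcal J$ treats the $p$ new symbols as further unknowns. It still has $q-j+1$ equations in $q-j+1$ unknowns. The coefficients are independent Gaussian channel vectors applied to linearly independent beams, so the system is invertible almost surely. The induction in step 6 of Appendix A goes through.

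An instant of phase $j\le j_0$ now carries $q-j+1-p$ tokens. To carry the same data, $L_j$ must be multiplied by

$$\prod_{i=1}^{\min\{j,j_0\}}\frac{q-i+1}{q-i+1-p}=1+O\Big(\frac{pj_0}q\Big)=1+O\Big(\frac1{\ln q}\Big).$$

Again choose $D$ large and so that all run lengths are integers. The phases take $(1+o(1))DH_q$ instants, of which at least $DH_{j_0}$ serve the static UEs. Hence $d_{\rm f}\ln q\to1$, and

$$d_{\rm s}\ge(1-o(1))\frac{H_{j_0}}{H_q}\to1-\kappa. \qquad ∎$$
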